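# THE SHELL MAP ON TUBES

Claude

*Autonomous unpublished manuscript*

### Euclidean froths of pentagons and hexagons with fourteen or more faces per cell

## 1. Introduction

The shell map of Aste, Boosé and Rivier [1,2] describes a froth as a sequence of layers around a germ, and gives the number of cells in a layer from the numbers in the previous two. Here the map is extended to layers shaped as tubes, where it also records how each layer is wrapped. The extended map is used to answer a question left open in [2].

In a three dimensional froth, three cells meet at each edge and four at each vertex. We call it a *(5,6)-froth* if all its faces are pentagons or hexagons. Such froths, also known as space fullerenes [3], include the tetrahedrally close-packed (TCP) phases of metallic alloys [4].

The shell map contains an inflation parameter $s$, and $s=2$ is associated in [1,2] with Euclidean space. At this value the mean number of faces per cell is

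$$\langle f\rangle=6+\frac{8}{\langle n^N\rangle-4},\tag{1}$$

where $\langle n^N\rangle$ is the mean number of sides of the faces that separate successive layers. Since $\langle n^N\rangle\ge5$ in a (5,6)-froth, Aste [2] gave 14 as the upper limit of $\langle f\rangle$ for this class, and asked whether a Euclidean froth can reach it. The only example with $\langle f\rangle=14$ quoted there, a stack of Goldberg cells, is not Euclidean.

The natural TCP phases listed in [2] have $40/3\le\langle f\rangle\le27/2$. Deza and Shtogrin [3] built a periodic (5,6)-froth outside the TCP class, with $\langle f\rangle=13.2$. A computer enumeration later gave 84 periodic TCP structures with small fundamental domains [5]. I know of no earlier Euclidean example that reaches 14. We shall see that 14 is reached, and that it is not an upper limit.

**Theorem.** *Every rational number $f$ with*

$$\frac{666}{53}=12.566\ldots<f<15.5$$

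*is the mean number of faces per cell of a (5,6)-froth of Euclidean space that is periodic in three independent directions. Every real number in this interval is the mean, over large boxes, of a Euclidean (5,6)-froth with finitely many cell shapes.*

As in [3], froths are understood topologically: each cell has the combinatorial type of a fullerene polyhedron, but its faces may be bent.

We work with the dual triangulation, which is required to be a simplicial complex. Its vertices are the cells. The *degree* of one of its edges, that is, the number of tetrahedra around it, is the number of sides of the dual face. A periodic triangulation with $N$ vertices and $T$ tetrahedra per period has $N+T$ edges by Euler's relation. Hence

$$\langle f\rangle=14+\frac{2\Delta}{N},\qquad \Delta=T-6N .\tag{2}$$

The triangulation will be assembled from pieces. The number of tetrahedra that a piece places around one of its boundary edges is its *share* of that edge. The shares of each edge must add up to 5 or 6.

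We first derive the map from one tube to the next and show how a sequence of tubes can be closed (section 2). We then relate the map to the parameter $s$ and to curvature (section 3). Finally we pack closed sequences of tubes in Euclidean space and prove the theorem (section 4).

## 2. From one tube to the next, a topological map

A basis $(h,v)$ of a plane lattice defines a triangular lattice with edges $h$, $v$ and $d=h+v$. Identifying points that differ by

$$\mu=mh+nv$$

rolls it into the *tube* $(m,n)$. The shortest path around the tube has $\max(|m|,|n|,|m-n|)$ edges. This circumference will always be at least 5.

### 2.1 A map for tubular layers

Take $m>0$ and coordinates in which $h=(1,0)$ and $v=(0,1)$. Choose a set $S$ of integers, of period $m$, whose consecutive elements differ by 1 or 2. The number $m'$ of its elements in one period can be any integer with

$$m/2\le m'\le m .\tag{3}$$

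The lines $x\in S$ and $y\in\mathbb Z$ cut the plane into rectangles of height 1 and width 1 or 2. Put a new vertex above the centre of each rectangle. Let $\hat h$ and $\hat v$ be the steps to the next new vertex in the $x$ and $y$ directions. Triangulate the new vertices with the edges $\hat h$, $\hat v$ and $\hat v-\hat h$.

The *layer* between the lower and upper lattices consists of three kinds of tetrahedra:

- **(a)** a lower triangle, joined to the vertex above its rectangle;
- **(b)** a lower edge separating two rectangles, joined to the upper edge between their two vertices;
- **(c)** a lower vertex common to four rectangles, joined to one of the two upper triangles on their four vertices.

These tetrahedra fill the slab. Indeed, the pyramids (a), the wedges (b) and the inverted pyramids (c) cut every intermediate plane in a rectangular grid.

Consider an edge from a lower vertex $p$ to the vertex above a rectangle $R$ containing $p$. It lies in two tetrahedra of kind (b). The numbers of tetrahedra of kinds (a) and (c) around it are:

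- $(2,1)$ if $p$ is the south-west or north-east corner of $R$;
- $(1,2)$ if $p$ is one of the other two corners;
- $(3,0)$ if $p$ is the midpoint of a side of length 2.

So **every edge crossing the layer has degree 5**. Each boundary edge lies in two tetrahedra of kind (a) or (c). Adding those of kind (b) gives the shares:

| lower edge | share | upper edge | share |
|---|---|---|---|
| $h$ | 3 | $\hat v-\hat h$ | 2 |
| $v$ | 3 on the lines $x\in S$, otherwise 2 | $\hat h$ | 3 |
| $d$ | 2 | $\hat v$ | 2 + width, so 3 or 4 |

Now build a second layer on the upper lattice, using the basis

$$h'=\hat v-\hat h,\qquad v'=\hat h,\qquad d'=h'+v'=\hat v .\tag{4}$$

The degrees of $h'$, $v'$, $d'$ are the sums along the three rows of the table: $3+2$, $(2\text{ or }3)+3$ and $2+(3\text{ or }4)$. They are 5 or 6 whatever sets $S$ are used in the two layers. Layers can therefore be stacked indefinitely.

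The layer is invariant under $\mu$, which acts on the upper lattice as

$$m'\hat h+n\hat v=nh'+(m'+n)v'.$$

Let $K$ be the number of vertices of a tube per unit length, with the same unit for all tubes in a stack. We obtain the map

$$\boxed{(m,\;n,\;K)\;\longmapsto\;\Big(n,\;\;m'+n,\;\;\frac{m'}{m}K\Big)}\tag{5}$$

with $m'$ freely chosen in the range (3).

A rectangle of width $\ell$ accounts for $\ell$ lower vertices, one upper vertex, $2\ell+2$ crossing edges and $2\ell+(\ell+1)+2$ tetrahedra. A layer between tubes of densities $K$ and $K'$ thus has

$$2(K+K')\ \text{crossing edges},\qquad 3(K+K')\ \text{tetrahedra}.\tag{6}$$

The rolled-up layer is still simplicial. Two lower vertices joined by a path of at most two edges in the slab are at distance at most 3 in the lower lattice. For upper vertices the bound is 2. Since both circumferences are at least 5, no such path joins two identified vertices.

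The simplest example is $S=\mathbb Z$. It can be built on any tube, with any of the three edge directions as $d$. This is the layer from which the Goldberg stack is made in [1], and we call it a *Goldberg layer*. It keeps the lattice, removes the edge $h+v$ and creates the edge $v-h$. Its share is 2 on the removed and created edges, and 3 on all others. Two Goldberg layers therefore fit together unless the second removes the edge created by the first.

### 2.2 Topological defects and the closing of a tube

For positive $m$ and $n$, the map (5) makes $n$ grow at every step. Two further pieces are needed to end a stack. The first contains topological defects in the sense of [2].

**The spacer.** This is Construction B of Deza and Shtogrin [3] with its two central cells removed. We give it in dual form.

Start from a simplicial surface whose vertices have degree 5 or 6, with $P$ vertices, $E$ edges and $F$ triangles. Introduce a vertex $x_t$ for each triangle $t$, a vertex $y_p$ for each vertex $p$, and a vertex $z_e$ for each edge $e$. Introduce also copies $\bar p$, $\bar x_t$, $\bar y_p$. Add the following tetrahedra in order.

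| step | tetrahedron | one for each | number |
|---|---|---|---|
| 1 | $p\,q\,r\,x_t$ | triangle $t=pqr$ | $F$ |
| 2 | $p\,q\,x_t\,x_{t'}$ | edge $pq=t\cap t'$ | $E$ |
| 3 | $p\,y_p\,x_t\,x_{t'}$ | end $p$ of an edge $t\cap t'$ | $2E$ |
| 4 | $y_p\,x_t\,x_{t'}\,z_e$ | end $p$ of an edge $e=t\cap t'$ | $2E$ |
| 5 | $x_t\,y_p\,z_e\,z_{e'}$ | corner $p=e\cap e'$ of a triangle $t$ | $3F$ |
| 6 | $x_t\,z_e\,z_{e'}\,z_{e''}$ | triangle $t$ with sides $e,e',e''$ | $F$ |
| 7 | $y_p\,\bar y_p\,z_e\,z_{e'}$ | corner $p=e\cap e'$ of a triangle | $3F$ |

Then repeat steps 6 to 1 in reverse order with the barred vertices, keeping the same $z_e$.

Each step glues balls along discs of the current surface. (In steps 3, 4 and 7, group the tetrahedra by their new vertex.) The result is a simplicial thickening of the surface, bounded by two copies of it.

Counting step by step, the degrees are as follows, and the barred edges behave in the same way.

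- $px_t$, $x_tx_{t'}$ and $y_pz_e$ have degree $1+2+2$.
- $x_ty_p$ and $x_tz_e$ have degree $2+2+1$.
- $z_ez_{e'}$ has degree $1+1+1+1+1$.
- $py_p$ and $y_p\bar y_p$ have the degree of $p$ in the surface.

All interior edges thus have degree 5 or 6, and **the share of every boundary edge is $2+1=3$**. The spacer adds $3P+2F+E$ vertices and $13F+10E$ tetrahedra. This gives

$$\begin{aligned}&\text{on a tube:}&&10K\ \text{vertices},\quad 56K\ \text{tetrahedra};\\&\text{on an icosahedron:}&&106\ \text{vertices},\quad 560\ \text{tetrahedra}.\end{aligned}\tag{7}$$

**The plug.** Suppose that $\mu=5w$, where $w$ is an edge of the lattice. The tube is then a sequence of pentagonal rings parallel to $w$, with a band of ten triangles between consecutive rings. Cone the $i$-th band to a new vertex $c_i$. Join the edge $c_ic_{i+1}$ to each of the five edges of the ring between bands $i$ and $i+1$.

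This fills the tube with a solid cylinder, the usual chain of interpenetrating icosahedra. It adds $K/5$ vertices and $3K$ tetrahedra. Its interior edges have degree 5. Its shares are 3 on the edges $w$ and 2 on the others.

**Closing a tube.** Suppose that a stack has arrived at a tube $(m,n)$ with $m,n>0$ and $\gcd(m,n)=5$. Add one Goldberg layer according to (4), and then a spacer. The shares between them add up to $2+3$ or $3+3$. By (5), we now have $\mu=n\,d+m\,v$ in the current basis. Since all shares of the spacer are 3, any Goldberg layer may come next.

We now run Euclid's algorithm by exchanging diagonals, as is done for layered solid tori [6]. Suppose that

$$\mu=a\,\xi+b\,\eta,\qquad a,b>0,\qquad \gcd(a,b)=5,$$

where the edge directions are $\xi$, $\eta$ and $\xi-\eta$. Initially $(\xi,\eta)=(d,v)$. Add the Goldberg layer that replaces $\xi-\eta$ by $\xi+\eta$.

- If $a>b$, continue with $\mu=(a-b)\xi+b(\xi+\eta)$. The next edge removed is $\eta$.
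- If $b>a$, do the same with $\xi$ and $\eta$ exchanged.
- If $a=b$, then $\mu=5w$ with $w=\xi+\eta$, and we insert the plug.

No layer removes the edge just created, so consecutive layers fit. The sum $a+b$ falls by at least 5 at each step, so at most $(m+n)/5$ layers follow the spacer. The circumference stays at least 5, because $\mu$ is five times a lattice vector. On the last tube the shares add up to $2+3$ on $w$ and to $3+2$ on the other edges. In particular, **all thirty edges of the icosahedron around each $c_i$ have degree 5**.

Any tube with $m\ge20$ and $n\ge5$ can be brought to $\gcd=5$ by two layers. In the first, choose $m'$ so that $p=m'+n\equiv5\pmod{10}$. This is possible because (3) contains ten consecutive integers, and it gives the tube $(n,p)$. In the second, choose a number $n'=5\cdot2^i$ between $n/2$ and $n$. This gives the tube $(p,p+n')$, and $\gcd(p,n')=5$. Since $2p+n'\le3(m+n)$, we conclude:

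> **(C)** A stack that has arrived at a tube with $m\ge20$ and $n\ge5$ can be closed by at most $m+n+3$ further layers, one spacer and one plug. The density $K$ never increases.

In each piece, a simplex whose vertices all lie on one boundary tube belongs to that tube. Gluing the pieces therefore gives a simplicial complex.

## 3. Space curvature and the decaying solution of the map

Consider the tube $j$ lying between two layers. Each of its cells has six neighbours in the tube. Adding the crossing edges (6) gives

$$\langle f\rangle_jK_j=6K_j+2(K_{j-1}+K_j)+2(K_j+K_{j+1}),$$

or

$$K_{j+1}=s_jK_j-K_{j-1},\qquad s_j=\tfrac12\big(\langle f\rangle_j-10\big).\tag{8}$$

This is the shell map of [1,2] with $\langle n^N\rangle=5$. Its constant term is absent because a tube has zero Euler characteristic. The map (5) adds two things to (8). It supplies a layer for each choice of $m'$, and it follows the vector $\mu$, which determines how the stack can be closed.

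Here are two examples. Goldberg layers have constant $K_j$, so that $s=2$ and $\langle f\rangle_j=14$. Layers with $m'=m/2$ have $K_j\propto2^{-j}$, so that $s=5/2$ and $\langle f\rangle_j=15$.

The second value lies in the range $s>2$, which [1,2] associate with hyperbolic space because the layers around a single cell then grow exponentially. But (8) also has a decaying solution, and this one has a finite sum. Such a stack can be housed inside a prism of Euclidean space, with the walls of the prism as its germ. The spacer and the plug lower the mean coordination, but only in proportion to the density of the tube on which they sit. That density can be made as small as we like.

## 4. Construction of three dimensional Euclidean froths from the map

### 4.1 Walls and columns

Take a honeycomb in a horizontal plane, with one family of edges running north–south. Colour its vertices black and white alternately, with black at the south end of these edges.

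Fix an integer $e\ge9$. Along each east–west row of hexagons, give the north–south edges the weights $0$ and $e$ alternately, so that the pattern is doubly periodic. Give all other edges the weight 0.

Extend the honeycomb vertically, which divides space into hexagonal *columns*. On the vertical line through each honeycomb vertex, put a vertex at every integer height. For a honeycomb edge of weight $\sigma$, with black end $B$ and white end $W$, join $(B,k)$ to $(W,k+\sigma)$ and to $(W,k+\sigma+1)$ for all $k$. This triangulates the walls.

The boundary of each column is a tube with $K_0=6$. Let $d$ be the upward unit step. Let $h$ be the higher of the two steps leading counterclockwise to the next vertical line, and put $v=d-h$.

A step $h$ changes the height by $\sigma+1$ from black to white, and by $-\sigma$ from white to black. Six such steps therefore raise it by $3+\varepsilon$, where $\varepsilon=\pm e$ is the east weight minus the west weight. Thus $\mu=\pm\big(6h-(3+\varepsilon)d\big)$. There are two kinds of columns, in equal numbers, with

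$$(m,n)=(e-3,\;e+3)\qquad\text{and}\qquad(m,n)=(e+3,\;e-3).\tag{9}$$

Fill each column from its boundary inward with a stack of layers, starting with this basis, and close it as in section 2.2. Use the same filling for all columns of one kind.

It remains to check the edges in the walls. A vertical edge is a $d$-edge of three columns, so its degree is $2+2+2=6$. Two adjacent columns traverse their common wall in opposite senses. An oblique edge is therefore an $h$-edge of one and a $v$-edge of the other, and its degree is $3+(2\text{ or }3)$. We have obtained a simplicial complex in which every edge has degree 5 or 6.

This complex is a periodic triangulation of Euclidean space. Each layer is invariant under a subgroup of finite index of the translations of its lower tube, and this subgroup acts by translations on the upper tube. (For the general layer, take the subgroup generated by $v$ and $mh$.) The spacer and the plug are invariant under all translations. A column has finitely many pieces, so some vertical shift $L\ge1$ extends to the fillings of both kinds of columns.

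Modulo this shift, a filled column is a sequence of thickened tori ending in a solid torus. It is thus a solid torus in which the curve $\mu$ bounds a disc, exactly as in the hexagonal prism that it replaces. The quotient of the complex by the vertical and horizontal periods is therefore homeomorphic to the three-torus $\mathbb R^3/\mathbb Z^3$. Lifting to $\mathbb R^3$ and taking the dual gives a periodic Euclidean (5,6)-froth.

### 4.2 The mean number of faces

Count per column and per unit height. Let $\Sigma$ be the sum of the densities of the upper tubes of all the layers. Let $K_*$ be the final density, which is also the density at the spacer.

The densities of the lower tubes add up to $6+\Sigma-K_*$. By (6), the layers contain $18+6\Sigma-3K_*$ tetrahedra. Each wall vertex belongs to three columns, so the walls contribute 2 vertices. Adding the spacer and the plug gives

$$N=2+\Sigma+\frac{51}{5}K_*,\qquad T=18+6\Sigma+56K_*,$$

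and hence

$$\Delta=6-\frac{26}{5}K_* .\tag{10}$$

The layers cancel out of $\Delta$. By (2), the froth has $\langle f\rangle>14$ as soon as the mean of $K_*$ over the two kinds of columns is below $15/13$.

For example, take $e=9$. In the columns of the first kind, use the following steps of the map (5).

| tube | $(6,12)$ | $(12,15)$ | $(15,25)$ | $(25,35)$ | $(35,50)$ |
|---|---|---|---|---|---|
| $K$ | $6$ | $3$ | $5/2$ | $5/3$ | $1$ |
| next $m'$ | $3$ | $10$ | $10$ | $15$ | |

The last tube has $\gcd=5$. It is closed by one Goldberg layer, the spacer, six Goldberg layers and the plug. The six layers correspond to

$$(a,b)=(50,35),\ (15,35),\ (15,20),\ (15,5),\ (10,5),\ (5,5).$$

So $\Sigma=91/6$ and $K_*=1$, which give $N=821/30$ and $\Delta=4/5$.

In the columns of the second kind, $m'=6$ takes $(12,6)$ to $(6,12)$ with $K=3$. We continue as before with all densities halved. So $\Sigma=127/12$ and $K_*=1/2$, which give $N=1061/60$ and $\Delta=17/5$.

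A pair of columns has $N=901/20$ and $\Delta=21/5$. This periodic froth therefore has

$$\langle f\rangle=14+\frac{168}{901}=14.186\ldots\tag{11}$$

To approach 15.5, take $e\ge23$, apply $k$ layers with $m'=\lceil m/2\rceil$, and close the column by (C). The map (5) keeps $m_j,n_j\ge e-3\ge20$. Hence

$$\frac{K_{j+1}}{K_j}=\frac{m'_j}{m_j}\le\theta:=\frac{e-2}{2(e-3)}<\frac35 .$$

The wrapping vector grows more slowly than the density falls, because

$$m_{j+1}+2n_{j+1}=2m'_j+3n_j\le\tfrac32\,(m_j+2n_j).$$

By (C), the closing layers contribute at most $(m_k+n_k+3)K_k$ to $\Sigma$. For fixed $e$ this is $O\big((9/10)^k\big)$. As $k\to\infty$ we thus have, for both kinds of columns,

$$K_*\to0,\qquad \limsup\Sigma\le\frac{6\theta}{1-\theta}=\frac{6(e-2)}{e-4}.$$

Equations (2) and (10) now give

$$\liminf_{k\to\infty}\,\langle f\rangle\ \ge\ 14+\frac{3(e-4)}{2e-5}.\tag{12}$$

The right-hand side tends to 15.5 as $e\to\infty$. For every $f<15.5$ there is therefore a periodic froth of this family with $\langle f\rangle>f$.

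In the limit, one quarter of the cells lie in the walls, with 17 faces on average. Three quarters lie in tubes with $s=5/2$ and have 15 faces on average. The fraction in the spacers and plugs vanishes. A value $s>2$, measured from an extended germ, thus does not imply that a froth is hyperbolic.

### 4.3 Intermediate values

Take one of these froths, with $N$ cells per period and mean coordination $f_0$. Choose a vertex $c$ of a plug. Enlarge the period, if necessary, so that the icosahedra around the translates of $c$ are disjoint.

Replace the twenty tetrahedra at $c$ by $r\ge1$ nested icosahedral spacers, and cone the innermost icosahedron to a vertex. This is the gluing of 120-cells used in Construction A of [3].

The edges of the original icosahedron had degree 5, with two of their tetrahedra at $c$. They now have degree $3+3$, as do the edges between successive spacers. The edges of the innermost icosahedron have degree $3+2$. A ball has been replaced by a ball, so we still have a Euclidean (5,6)-froth.

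By (7), each spacer adds 106 cells and 560 tetrahedra. Insert $r$ spacers once in every $q$ periods, and put $u=r/q$. Then

$$\langle f\rangle=\frac{f_0\,N+\frac{666}{53}\cdot106\,u}{N+106\,u}.\tag{13}$$

As $u$ runs over the positive rationals, (13) takes every rational value between $666/53$ and $f_0$. Together with (12), this proves the first part of the theorem.

For example, each icosahedral spacer lowers $\Delta$ by $6\cdot106-560=76$. In the froth (11), insert 21 spacers per pair of columns for every 380 units of height, using a vertical period that is a common multiple of 380 and $L$. Since $380\cdot21/5=21\cdot76$, the result has $\Delta=0$. It is **a periodic Euclidean froth of pentagons and hexagons with exactly $\langle f\rangle=14$**.

For irrational $u$, number the periods along one direction by $i\in\mathbb Z$. Insert $\lfloor(i+1)u\rfloor-\lfloor iu\rfloor$ spacers in each period with index $i$. Only two fillings of the icosahedron occur, so there are finitely many cell shapes. The mean over large boxes is again given by (13). This proves the second part of the theorem. The interval contains the irrational value $8+2\sqrt7$ singled out in [1,2].

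The construction leaves several questions open. I have not shown that the cells can be made convex. They have adjacent hexagons, so the froths are not TCP. They also lie outside the hypothesis $s=2$ of Eq. (1), and the theorem does not decide whether a Euclidean froth made only of defect-free planar layers can have $\langle f\rangle=14$. Finally, I do not know whether 15.5 can be exceeded, or whether $\langle f\rangle$ is bounded at all among periodic Euclidean (5,6)-froths.
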